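\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\ma{{\mathfrak A}}
\def\mb{{\mathfrak B}}
\def\proof{\noindent{\bf Proof.}\hspace{2mm}}
\def\qed{$\Box$\medbreak}
\def\raj{{\restriction}}
\def\EFG{{\rm EFG}_{\omega_1}}
\def\Det{{\rm Det}}
\def\Col{{\rm Col}}
\def\dom{{\rm dom}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\LL{{\mathbb L}}
\def\Sp{{\mathbb S}}
\def\la{\langle}
\def\ra{\rangle}
\title{The Ehrenfeucht-Fra\"\i ss\'e game of length $\omega_1$ without the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We answer a question left open by Hyttinen, Shelah and
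V\"a\"an\"anen in \cite{hsv}. Let $\ma$ and $\mb$ be structures for
one relational vocabulary. The {\em Ehrenfeucht-Fra\"\i ss\'e game}
$\EFG(\ma,\mb)$ lasts $\omega_1$ rounds. In each round player
$\forall$ picks an element of one of the structures, and player
$\exists$ answers with an element of the other. If the chosen pairs
form a partial isomorphism, then $\exists$ wins, and otherwise
$\forall$ wins. The game is {\em determined} if one of the players
has a winning strategy. This is always so for structures of
cardinality $\le\aleph_1$, while Mekler, Shelah and V\"a\"an\"anen
\cite{msv} found in ZFC a non-determined game in cardinality
$\aleph_3$. We write $\Det$ for the statement about the remaining
cardinal:
\begin{quote}
$\EFG(\ma,\mb)$ is determined whenever $\ma$ and $\mb$ have
cardinality $\aleph_2$.
\end{quote}

By \cite{msv}, $\Det$ is consistent relative to a measurable
cardinal, and it contradicts $\square_{\omega_1}$, so it makes
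$\omega_2$ Mahlo in $L$. The main theorem of \cite{hsv} says that
$\Det$ together with CH is equiconsistent with a weakly compact
cardinal. Whether the lower bound holds without CH was left open
there. The models of $\Det$ built in these two papers satisfy CH, so
one possible explanation was that $\Det$ implies CH. We show that the
lower bound holds outright (Corollary~\ref{wc}), and that $\Det$ does
not imply CH (Theorem~\ref{con}). Together these give:

\begin{theorem}\label{main}
$\Det$ implies that $\omega_2$ is weakly compact in $L$. The
following are equiconsistent over ZFC:
\begin{enumerate}
\item There is a weakly compact cardinal.
\item $\Det$.
\item $\Det$ and CH.
\item $\Det$, Martin's Axiom and $2^{\omega}=\omega_2$.
\end{enumerate}
\end{theorem}

The equiconsistency of 1 and 3 is the result of \cite{hsv}. Our
method also restricts the ways in which CH can fail in a model of
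$\Det$:

\begin{theorem}\label{second}
Under each of the following assumptions there are trees $\ma$ and
$\mb$ of cardinality $\aleph_2$ for which $\EFG(\ma,\mb)$ is
non-determined.
\begin{description}
\item[(i)] $2^\omega\ge\omega_2$ and there is an $\omega_2$-Aronszajn
tree.
\item[(ii)] $2^\omega>\omega_2$ and some stationary set of ordinals
of cofinality $\omega_1$ belongs to the approachability ideal
$I[\omega_2]$.
\item[(iii)] The Proper Forcing Axiom.
\end{description}
\end{theorem}

Thus Martin's Axiom cannot be replaced by PFA in Theorem~\ref{main}.
We have not been able to decide whether $\Det$ is consistent with
$2^\omega>\omega_2$; see Remark~\ref{open}.

{\bf Notation:} Unexplained set theory is as in \cite{jech}. For
$n<2$, $S^2_n$ is the set of ordinals below $\omega_2$ of cofinality
$\omega_n$. ``Cub'' means closed and unbounded. $\Col(\omega_1,\lambda)$
consists of the countable partial functions from $\omega_1$ to
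$\lambda$. The letter $\chi$ denotes a sufficiently large regular
cardinal. If $T$ is a tree, $T_\alpha$ is its $\alpha$th level, and
$t\raj\alpha$ is the node of $T_\alpha$ below or equal to $t$.
Distinct nodes on a limit level may have the same predecessors.

\section{Getting a weakly compact cardinal without CH}

In this section we turn trees of height $\omega_2$ into games, and
deduce that $\Det$ refutes $\square(\omega_2)$. We begin with the
connection between the game and potential isomorphism
\cite[Proposition 2]{msv}; see also \cite{ns}.

\begin{lemma}\label{pot}
Let $\ma$ and $\mb$ have cardinality $\le\lambda$.
\begin{description}
\item[(a)] If $\ma\cong\mb$ in some countably closed forcing
extension, then $\exists$ has a winning strategy in $\EFG(\ma,\mb)$.
\item[(b)] A winning strategy of $\exists$ remains winning in every
outer model with no new countable sequences from $\lambda$. So if she
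has one, then $\Col(\omega_1,\lambda)$ forces $\ma\cong\mb$.
\end{description}
\end{lemma}

\proof (a) She builds a descending sequence of conditions which
decide a name for the isomorphism, or its inverse, at the elements
played by $\forall$, and answers with the decided values.

(b) A play lost by $\exists$ is already lost at a countable stage,
and there are no new countable positions. After the collapse
$\forall$ can enumerate both structures. \qed

For the moment let $T$ be any tree of height $\omega_2$ and
cardinality $\aleph_2$. We replace each level of $T$ by the vector
space it spans over the two-element field. Building structures from
cosets in a system of groups is a familiar device in this subject;
see for instance \cite{sh08}.

\begin{definition}
{\rm For a finite $u\subseteq T_\beta$ and $\alpha\le\beta$, let
$\pi_\alpha(u)$ be the set of $s\in T_\alpha$ such that
$|\{t\in u: t\raj\alpha=s\}|$ is odd. For $i<2$ let
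\[T^i=\{(\alpha,u):\alpha<\omega_2,\ u\subseteq T_\alpha\mbox{ finite},\
|u|\equiv i\ ({\rm mod}\ 2)\},\]
and put $(\alpha,u)\le(\beta,v)$ iff $\alpha\le\beta$ and
$u=\pi_\alpha(v)$.}
\end{definition}

The maps $\pi_\alpha$ respect symmetric difference and preserve the
parity of $|u|$, and $\pi_\alpha\circ\pi_\beta=\pi_\alpha$ for
$\alpha\le\beta$. So $T^0$ and $T^1$ are trees of cardinality
$\aleph_2$ in which $(\alpha,u)$ has level $\alpha$. For
$t\in T_\beta$ the map
\[f_t(\alpha,u)=(\alpha,u\mathbin{\triangle}\{t\raj\alpha\})
\qquad(\alpha\le\beta)\]
is an isomorphism between the parts of $T^0$ and $T^1$ of level
$\le\beta$. If $s\le t$, then $f_s\subseteq f_t$.

\begin{definition}
{\rm $T$ {\em has local branches} if for every $x\in H(\chi)$ there
are $M\prec(H(\chi),\in)$ with $x\in M$ and
$\delta=M\cap\omega_2\in S^2_1$, and a chain
$\la t_\alpha:\alpha<\delta\ra$ with $t_\alpha\in T_\alpha\cap M$ for
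all $\alpha<\delta$.}
\end{definition}

The model $M$ need not be closed under countable sequences. The proof
of (a) below avoids CH in the same way as the argument from
$\square_{\omega_1}$ in \cite{msv}.

\begin{proposition}\label{code}
\begin{description}
\item[(a)] If $T$ has local branches, then $\forall$ has no winning
strategy in $\EFG(T^0,T^1)$.
\item[(b)] If $\exists$ has a winning strategy in $\EFG(T^0,T^1)$,
then $\Col(\omega_1,\omega_2)$ forces that $T$ has a cofinal branch.
\end{description}
\end{proposition}

\proof (a) Let $\rho$ be a strategy of $\forall$. Take $M$, $\delta$
and $\la t_\alpha:\alpha<\delta\ra$ for $x=(T,\rho)$. Then
$f=\bigcup_{\alpha<\delta}f_{t_\alpha}$ is an isomorphism between the
parts of $T^0$ and $T^1$ below level $\delta$. Let $\exists$ answer
according to $f$ and $f^{-1}$. She wins, provided that all moves of
$\forall$ have level $<\delta$.

Suppose this is true of his moves before round $\xi<\omega_1$. As
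$\delta\in S^2_1$, their levels are bounded by some $\beta<\delta$.
The current position is then the unique one of length $\xi$ in which
$\forall$ follows $\rho$ and $\exists$ answers according to
$f_{t_\beta}$. It is definable from $T,\rho,t_\beta$ and $\xi$, so it
belongs to $M$. Hence the next move of $\forall$ is in $M$, and its
level is below $\delta$.

(b) Let $\lambda=\omega_2^V$ and work in the extension. By
Lemma~\ref{pot} there is an isomorphism $f:T^0\to T^1$, and it
preserves levels. Write $f(\alpha,\emptyset)=(\alpha,u_\alpha)$. Then
$u_\alpha\ne\emptyset$, and $u_\alpha=\pi_\alpha(u_\beta)$ for
$\alpha\le\beta<\lambda$. So $|u_\alpha|$ is a non-decreasing function
of $\alpha$. Since $\lambda$ has uncountable cofinality, this function
is constant from some $\alpha_0$ on. For
$\alpha_0\le\alpha\le\beta$ the map $t\mapsto t\raj\alpha$ is
therefore a bijection from $u_\beta$ onto $u_\alpha$. Fix
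$s\in u_{\alpha_0}$. The members of the sets $u_\beta$ which lie above
$s$ determine a cofinal branch of $T$. \qed

Most of our trees arise as follows. Let $P$ be a family of $\aleph_2$
subsets of $\omega_2$, each with a largest element. Assume that these
largest elements are unbounded in $\omega_2$, and that
$c\cap(\gamma+1)\in P$ whenever $\gamma\in c\in P$. A {\em $P$-path}
to a limit ordinal $\delta$ is an unbounded set $C\subseteq\delta$
such that $C\cap(\gamma+1)\in P$ for all $\gamma\in C$. Let $T(P)$
consist of the pairs $(\alpha,c)$ with $c\in P$ and
$c\setminus\alpha=\{\max c\}$. Put $(\alpha,c)\le(\beta,d)$ iff
$\alpha\le\beta$ and $c$ is an initial segment of $d$. This is a tree
of height $\omega_2$ in which $(\alpha,c)$ has level $\alpha$.

A $P$-path $C$ to $\delta$ gives the chain of nodes
$(\alpha,C\cap(\min(C\setminus\alpha)+1))$, $\alpha<\delta$.
Conversely, in any extension, the union of the second coordinates
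along a cofinal branch is a $P$-path to $\omega_2^V$. So
Proposition~\ref{code} yields:

\begin{corollary}\label{paths}
The game $\EFG(T(P)^0,T(P)^1)$ is non-determined if the following two
conditions hold.
\begin{description}
\item[(a)] For every $x\in H(\chi)$ there are $M\prec(H(\chi),\in)$
with $x\in M$ and $\delta=M\cap\omega_2\in S^2_1$, and a $P$-path $C$
to $\delta$ such that $C\cap(\gamma+1)\in M$ for all $\gamma\in C$.
\item[(b)] $\Col(\omega_1,\omega_2)$ forces that there is no $P$-path
to $\omega_2^V$.
\end{description}
\end{corollary}

Recall that $\square(\omega_2)$ asserts the existence of a sequence
$\vec C=\la C_\beta:\beta<\omega_2\mbox{ limit}\ra$ such that
$C_\beta$ is cub in $\beta$, $C_\alpha=C_\beta\cap\alpha$ whenever
$\alpha<\beta$ is a limit point of $C_\beta$, and $\vec C$ has no
thread. A {\em thread} is a cub $C\subseteq\omega_2$ with
$C\cap\alpha=C_\alpha$ at all limit points $\alpha<\omega_2$ of $C$.

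\begin{theorem}\label{square}
If $\square(\omega_2)$ holds, then there are trees $\ma$ and $\mb$ of
cardinality $\aleph_2$ for which $\EFG(\ma,\mb)$ is non-determined.
\end{theorem}

\proof We apply Corollary~\ref{paths} to
\[P=\{C_\beta\cap(\gamma+1):\beta<\omega_2\mbox{ limit},\
\gamma\in C_\beta\}.\]
For (a), take any $M$ containing $x$ and $\vec C$ with
$\delta=M\cap\omega_2\in S^2_1$, and let $C=C_\delta$. Given
$\gamma\in C$, there is a limit point $\beta$ of $C$ with
$\gamma<\beta<\delta$, and
$C\cap(\gamma+1)=C_\beta\cap(\gamma+1)\in M$.

For (b) we use the standard argument that countably closed forcing
adds no thread. Let $\lambda=\omega_2^V$. A $P$-path $C$ to $\lambda$
is a thread. Indeed, if $\alpha<\lambda$ is a limit point of $C$,
pick $\gamma\in C$ above $\alpha$ and $\beta$ with
$C\cap(\gamma+1)=C_\beta\cap(\gamma+1)$. Then $\alpha\in C$ and
$C\cap\alpha=C_\alpha$. Suppose now that $p$ forces $\dot C$ to be a
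$P$-path to $\lambda$, and let $K_0,K_1$ be mutually generic filters
containing $p$. In $V[K_0][K_1]$ the cofinality of $\lambda$ is
uncountable. So the two interpretations of $\dot C$ have unboundedly
many common limit points, and hence are equal. This thread lies in
$V[K_0]\cap V[K_1]=V$, a contradiction. \qed

By work of Jensen and Todor\v cevi\'c \cite{tod},
$\square(\omega_2)$ holds unless $\omega_2$ is weakly compact in $L$.
Hence:

\begin{corollary}\label{wc}
If $\EFG(\ma,\mb)$ is determined for all trees $\ma$ and $\mb$ of
cardinality $\aleph_2$, then $\omega_2$ is weakly compact in $L$.
\end{corollary}

\section{Getting determinacy together with Martin's Axiom}

In this section we force $\Det$ with $2^\omega=\omega_2$, starting
from a weakly compact cardinal. Write $\ma\raj\delta$ for the
substructure of $\ma$ with universe $\delta$. In \cite{msv} and
\cite{hsv}, $\exists$ obtains a winning strategy as soon as
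$\ma\raj\delta\cong\mb\raj\delta$ for stationarily many
$\delta\in S^2_1$. We disregard most such isomorphisms, and consider
only those which could be produced in an actual play.

\begin{definition}\label{bad}
{\rm Let $\la e_i:i<\kappa\ra$ be a fixed list of functions, and let
$\ma$ and $\mb$ have universe $\kappa$. An ordinal $\delta<\kappa$ is
{\em bad} for $(\ma,\mb)$ if it has uncountable cofinality and some
isomorphism $\ma\raj\delta\to\mb\raj\delta$ is the union of a
$\subseteq$-increasing $\omega_1$-sequence of members of
$\{e_i:i<\delta\}$.}
\end{definition}

The next lemma refines the enumeration strategy used in \cite{msv}.

\begin{lemma}\label{allwins}
Suppose $\kappa=\omega_2$ and $\la e_i:i<\kappa\ra$ lists all
countable partial functions from $\kappa$ to $\kappa$. If some cub
$C\subseteq\kappa$ has no element which is bad for $(\ma,\mb)$, then
$\forall$ has a winning strategy in $\EFG(\ma,\mb)$.
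\end{lemma}

\proof Fix surjections $g_\delta:\omega_1\to\delta$ for
$0<\delta<\kappa$. Fix also a surjection $\xi\mapsto(\zeta,\eta,d)$
from $\omega_1$ onto $\omega_1\times\omega_1\times2$ in which always
$\zeta\le\xi$. Suppose $\exists$ has not lost before round $\xi$. Then
the pairs played so far form a function $e_{i_\xi}$. Player $\forall$
chooses $\delta_\xi\in C$ above $i_\xi$, above all earlier
$\delta_\zeta$, and above all ordinals played so far. If
$\xi\mapsto(\zeta,\eta,d)$, he plays $g_{\delta_\zeta}(\eta)$, in
$\ma$ if $d=0$ and in $\mb$ if $d=1$.

Suppose $\exists$ wins such a play, and let
$\delta=\sup_{\xi<\omega_1}\delta_\xi\in C\cap S^2_1$. On either side,
the ordinals played are exactly those below $\delta$. So
$\bigcup_{\xi<\omega_1}e_{i_\xi}$ is an isomorphism
$\ma\raj\delta\to\mb\raj\delta$, and $\delta$ is bad, a contradiction.
\qed

We shall add such a cub for every pair on which $\exists$ has no
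winning strategy. The difficulty is to preserve $\omega_2$ while doing
so. Forcing which adds reals may create isomorphisms that countably
closed forcing cannot create, and we must ensure that none of them
witnesses badness. For this we use Baumgartner's method of collapsing
and then specializing \cite{baum}.

Let $\Sp$ be the forcing which specializes, by finite conditions, the
disjoint sum of all subtrees of ${}^{<\omega_1}\omega_1$ without
uncountable branches. It is ccc by \cite{bmr}. Once special, these
trees have no uncountable branches in any outer model with the same
$\omega_1$.

\begin{lemma}\label{seal}
Suppose that in $W$ the structures $\ma$ and $\mb$ have cardinality
$\aleph_1$ and are not isomorphic. Let $s$ be $\Sp^W$-generic over
$W$, and let $W'\supseteq W[s]$ be a model with the same $\omega_1$.
Then in $W'$ no isomorphism $\ma\to\mb$ is the union of an increasing
$\omega_1$-sequence of functions belonging to $W$.
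\end{lemma}

\proof In $W$, enumerate the two universes as
$\{a_\xi:\xi<\omega_1\}$ and $\{b_\xi:\xi<\omega_1\}$. Let $U\in W$ be
the tree of all sequences $\la(y_\xi,x_\xi):\xi<\eta\ra\in W$,
$\eta<\omega_1$, for which the pairs $(a_\xi,y_\xi)$ and
$(x_\xi,b_\xi)$, $\xi<\eta$, form a partial isomorphism. It is
isomorphic to a subtree of ${}^{<\omega_1}\omega_1$, and it has no
uncountable branch in $W$. So it has none in $W'$.

Suppose $f\in W'$ is an isomorphism of the excluded kind. For each
$\eta<\omega_1$ the sequence
$\la(f(a_\xi),f^{-1}(b_\xi)):\xi<\eta\ra$ can be computed from a single
one of the functions whose union is $f$. Hence it lies in $W$, and so
in $U$. These sequences form an uncountable branch of $U$, a
contradiction. \qed

From now on $\kappa$ is weakly compact. Passing to $L$, we assume GCH.
The forcing has two parts. The first is the countable support
iteration $\QQ$ of length $\kappa$ with the following iterands
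$\RR_\alpha$.
\begin{itemize}
\item If $\alpha$ is inaccessible, then
$\RR_\alpha=(\LL_\alpha\times\Col(\omega_1,\alpha))*\dot\Sp$. Here
$\LL_\alpha$ is the lottery sum (the disjoint union, with a new top
element) of all countably closed partial orders on subsets of
$\alpha$.
\item At the other stages $\RR_\alpha$ is trivial or a ccc partial
order on $\omega_1$, chosen by the usual bookkeeping for
${\rm MA}_{\aleph_1}$.
\end{itemize}
All iterands are proper and have size $<\kappa$. So $\QQ$ is proper
and $\kappa$-cc, and we may take $\QQ\subseteq V_\kappa$. Let $G$ be
$\QQ$-generic. In $V[G]$ we have $\kappa=\omega_2$,
$\kappa^{\omega_1}=\kappa$, $2^\kappa=\kappa^+$ and
${\rm MA}_{\aleph_1}$, and hence $2^\omega=\kappa$.

Work in $V[G]$, and fix a list $\vec e=\la e_i:i<\kappa\ra$ of all
countable partial functions from $\kappa$ to $\kappa$. Badness will
refer to this list. Two structures with universe $\kappa$ realize at
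most $\kappa$ atomic types of finite tuples. Replacing the vocabulary
by predicates for these types does not change the partial
isomorphisms. So we may use a fixed vocabulary of size $\kappa$, and
code pairs of structures by subsets of $\kappa$.

The second part is an iteration adding cub sets, in the manner of
\cite{mag} and \cite{hsv}. We define by recursion forcings
$\PP_\alpha$, $\alpha\le\kappa^+$, and nice $\PP_\gamma$-names
$(\dot\ma^\gamma,\dot\mb^\gamma)$, $\gamma<\kappa^+$, for pairs of
structures with universe $\kappa$ such that
\begin{equation}\label{nowin}
\Vdash_{\PP_\gamma}\mbox{``$\exists$ has no winning strategy in }
\EFG(\dot\ma^\gamma,\dot\mb^\gamma)\mbox{''}.
\end{equation}
A condition in $\PP_\alpha$ is a function $p\in V[G]$ such that
$\dom(p)\subseteq\alpha$, $|\dom(p)|\le\aleph_1$, and for every
$\gamma\in\dom(p)$:
\begin{enumerate}
\item $p(\gamma)$ is a closed bounded subset of $\kappa$;
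\item $p\raj\gamma\in\PP_\gamma$, and $p\raj\gamma$ forces that no
element of $p(\gamma)$ is bad for $(\dot\ma^\gamma,\dot\mb^\gamma)$.
\end{enumerate}
We let $q\le p$ if $\dom(p)\subseteq\dom(q)$ and $q(\gamma)$
end-extends $p(\gamma)$ for all $\gamma\in\dom(p)$.

If $\gamma\le\alpha$, $p\in\PP_\alpha$ and $q\le p\raj\gamma$ in
$\PP_\gamma$, then $q\cup p\raj[\gamma,\alpha)\in\PP_\alpha$. So
$\PP_\gamma$ is a complete suborder of $\PP_\alpha$. For a
$\PP_\alpha$-generic $H$ we write $H_\gamma=H\cap\PP_\gamma$ and
$C_\gamma=\bigcup\{p(\gamma):p\in H,\ \gamma\in\dom(p)\}$. Successor
ordinals are never bad, so $C_\gamma$ is cub in $\kappa$ for every
$\gamma<\alpha$.

\begin{lemma}\label{basic}
\begin{description}
\item[(a)] $\PP_\alpha$ is countably closed. For $\gamma<\alpha$ the
quotient $\{p\in\PP_\alpha:p\raj\gamma\in H_\gamma\}$ is countably
closed in $V[G][H_\gamma]$.
\item[(b)] $|\PP_\alpha|\le\kappa$ for $\alpha<\kappa^+$, and
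$\PP_{\kappa^+}$ is $\kappa^+$-cc.
\end{description}
\end{lemma}

\proof (a) Given a descending sequence $\la p_n:n<\omega\ra$, let
$p(\beta)$ be the closure of $\bigcup_np_n(\beta)$ for
$\beta\in\bigcup_n\dom(p_n)$. A point added in taking the closure has
cofinality $\omega$, so it is not bad. By induction on $\beta$,
$p\raj\beta$ is a condition and is the greatest lower bound of the
$p_n\raj\beta$. If the sequence is in the quotient, then it belongs to
$V[G]$. By genericity $H_\gamma$ contains a lower bound of the
$p_n\raj\gamma$, and hence it contains $p\raj\gamma$.

(b) We use $\kappa^{\omega_1}=\kappa$, which gives the first claim at
once. By the $\Delta$-system lemma, among any $\kappa^+$ conditions
there are two which agree on the intersection of their domains. Their
union extends both. \qed

It follows that every subset of $\kappa$ added by $\PP_{\kappa^+}$ has
a nice $\PP_\alpha$-name for some $\alpha<\kappa^+$, and that there
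are $\kappa^+$ such names. We choose the names in (\ref{nowin}) by
bookkeeping, so that each nice $\PP_\alpha$-name for a pair of
structures is treated at some stage $\gamma\ge\alpha$. At that stage
$(\dot\ma^\gamma,\dot\mb^\gamma)$ names the given pair if $\exists$
has no winning strategy for it in $V[G][H_\gamma]$. Otherwise it names
a fixed pair on which she loses in the first round.

\begin{lemma}\label{dist}
For $\alpha<\kappa^+$, $\PP_\alpha$ adds no $\omega_1$-sequences of
ordinals to $V[G]$.
\end{lemma}

\proof Let $p\in\PP_\alpha$, and let $D_\xi$, $\xi<\omega_1$, be dense
open subsets of $\PP_\alpha$. We look for an extension of $p$ in
$\bigcap_\xi D_\xi$.

The list $\vec e$, the iteration up to $\alpha$ with its names, and
the sequence of the $D_\xi$ form an element $z$ of $H(\kappa^+)^{V[G]}$.
Let $\dot z\in H(\kappa^+)$ be a $\QQ$-name for it. In $V$, take an
elementary submodel of $H(\chi)$ of size $\kappa$ which is closed
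under sequences of length $<\kappa$, includes $V_\kappa$, and contains
$\kappa$, $\dot z$ and the iteration $\QQ$. Let $M$ be its transitive
collapse. Then $z\in M[G]$, and $M[G]$ satisfies the same statements
about $z$ as $H(\chi)^{V[G]}$. By weak compactness in Hauser's form
(\cite{hauser}; see also \cite{cum}), there are a transitive $N$ and
an elementary embedding $j:M\to N$ with critical point $\kappa$ such
that $M,j\in N$.

In $N$ the cardinal $\kappa$ is inaccessible, and the first $\kappa$
stages of $j(\QQ)$ form $\QQ$. In $N[G]$ the forcing $\PP_\alpha$ is
countably closed and has size $\le\kappa$, so it is isomorphic to a
summand of $\LL_\kappa$. Since $\vec e\in N[G]$, the models $N[G]$ and
$V[G]$ have the same countable sequences from $\kappa$.

Let $H\times K$ be $\PP_\alpha\times\Col(\omega_1,\kappa)$-generic
over $V[G]$ with $p\in H$, and put
\[W=N[G][H][K].\]
Use $H\times K$ as the generic filter for
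$\LL_\kappa\times\Col(\omega_1,\kappa)$ at stage $\kappa$. Forcing
further, we obtain an $\Sp^W$-generic $s$, and then a $j(\QQ)$-generic
filter $G^*$ over $N$ which extends $G*(H\times K)*s$. Since $j$ is
the identity on $\QQ$, it lifts to $j:M[G]\to N[G^*]$. For
$\gamma<\alpha$ let $(\ma^\gamma,\mb^\gamma)$ be the interpretation of
the $\gamma$th name by $H_\gamma$.

\medskip\noindent{\bf Claim 1.} {\em $\ma^\gamma$ and $\mb^\gamma$ are
not isomorphic in $W$.}\medskip

By (\ref{nowin}), $\exists$ has no winning strategy for this pair in
$V[G][H_\gamma]$. By Lemma~\ref{pot}(b) she has none in
$N[G][H_\gamma]$. By Lemma~\ref{basic}(a), $W$ is a countably closed
extension of $N[G][H_\gamma]$. The claim now follows from
Lemma~\ref{pot}(a), applied in $N[G][H_\gamma]$.

\medskip
Define a function $q$ with domain $j[\alpha]$ by
\[q(j(\gamma))=C_\gamma\cup\{\kappa\}.\]
Then $q\in N[G^*]$, its values are closed bounded subsets of
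$j(\kappa)$, and its domain has size $\le\aleph_1$ in $N[G^*]$. If
$r\in\PP_\alpha$, then $\dom(j(r))=j[\dom(r)]$ and
$j(r)(j(\gamma))=r(\gamma)$. Hence
\begin{equation}\label{master}
\mbox{$q$ end-extends $j(r)$ coordinatewise, for every $r\in H$.}
\end{equation}

\noindent{\bf Claim 2.} {\em $q\in j(\PP_\alpha)$.}\medskip

We check clause 2 in the definition of a condition at the coordinates
$j(\gamma)$, by induction on $\gamma<\alpha$. The induction hypothesis
gives $q\raj j(\gamma)\in j(\PP_\gamma)$. Let $H^*$ be any
$j(\PP_\gamma)$-generic filter over $N[G^*]$ containing this
condition. By (\ref{master}), $j[H_\gamma]\subseteq H^*$, so $j$ lifts
to
\[j:M[G][H_\gamma]\to N[G^*][H^*].\]
We must show that in $N[G^*][H^*]$ no element of
$C_\gamma\cup\{\kappa\}$ is bad for $(j(\ma^\gamma),j(\mb^\gamma))$,
relative to $j(\vec e)$.

If $\delta\in C_\gamma$, then $\delta\in r(\gamma)$ for some $r\in H$,
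and the condition $j(r)\raj j(\gamma)\in H^*$ forces that $\delta$ is
not bad. Suppose that $\kappa$ is bad. In the original vocabulary, the
restrictions of $j(\ma^\gamma)$ and $j(\mb^\gamma)$ to $\kappa$ are
$\ma^\gamma$ and $\mb^\gamma$. Moreover $j(\vec e)\raj\kappa=\vec e$.
So $N[G^*][H^*]$ contains an isomorphism $\ma^\gamma\to\mb^\gamma$
which is the union of an increasing $\omega_1$-sequence of functions
$e_i\in W$. But $N[G^*][H^*]$ includes $W[s]$. It has the same
$\omega_1$ as $W$, because $j(\QQ)$ is proper in $N$ and
$j(\PP_\gamma)$ is countably closed in $N[G^*]$. Since
$|\kappa|=\aleph_1$ in $W$, this contradicts Claim 1 and
Lemma~\ref{seal}. Claim 2 is proved.

\medskip
The filter $H$ contains $p$ and meets every $D_\xi$. By
(\ref{master}), $q\le j(p)$ and $q\in j(D_\xi)$ for all
$\xi<\omega_1$. By the elementarity of $j:M[G]\to N[G^*]$, some
extension of $p$ lies in every $D_\xi$. \qed

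\begin{theorem}\label{con}
If a weakly compact cardinal is consistent, then so is $\Det$ together
with Martin's Axiom and $2^\omega=\omega_2$.
\end{theorem}

\proof Let $H$ be $\PP_{\kappa^+}$-generic over $V[G]$. By the chain
condition, each $\omega_1$-sequence of ordinals in $V[G][H]$ lies in
some $V[G][H_\alpha]$ with $\alpha<\kappa^+$. By Lemma~\ref{dist} it
lies in $V[G]$. So in $V[G][H]$ we still have
$2^\omega=\kappa=\omega_2$, and $\vec e$ still lists all countable
partial functions from $\kappa$ to $\kappa$. Also
${\rm MA}_{\aleph_1}$ is preserved, since it suffices to verify it for
partial orders on $\omega_1$.

Suppose that $\ma$ and $\mb$ have universe $\kappa$, and that
$\exists$ has no winning strategy in $\EFG(\ma,\mb)$ in $V[G][H]$. By
Lemmas~\ref{pot}(b) and~\ref{basic}(a), she has none in any
$V[G][H_\gamma]$ containing the pair. So
$(\ma,\mb)=(\ma^\gamma,\mb^\gamma)$ for some $\gamma$. In
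$V[G][H_\gamma]$ no element of the cub $C_\gamma$ is bad for
$(\ma,\mb)$. Badness is witnessed by an $\omega_1$-sequence of
indices, so the same is true in $V[G][H]$. By Lemma~\ref{allwins},
$\forall$ has a winning strategy. \qed

\begin{remark}\label{ch}
{\rm The same proof recovers the consistency of $\Det$ with CH. Omit
$\dot\Sp$ and the ccc iterands from $\QQ$. Then $\QQ$ is countably
closed and CH holds in $V[G]$. In Claim 2 the model $N[G^*][H^*]$ is
now a countably closed extension of $N[G][H_\gamma]$. So by the proof
of Claim 1 it contains no isomorphism $\ma^\gamma\to\mb^\gamma$ at
all, and Lemma~\ref{seal} is not needed.}
\end{remark}

Theorem~\ref{main} follows from Corollary~\ref{wc}, Theorem~\ref{con}
and Remark~\ref{ch}.

\section{Non-determinacy and the continuum}

In this section we prove Theorem~\ref{second}. The first two cases
rest on a well-known argument of Silver.

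\begin{lemma}\label{silver}
Suppose $T$ is a tree of height $\omega_2$ with no cofinal branch, and
every level of $T$ has size $<2^\omega$. Then
$\Col(\omega_1,\omega_2)$ adds no cofinal branch to $T$.
\end{lemma}

\proof Suppose $p_\emptyset$ forces that $\dot b$ is a cofinal branch.
No extension of $p_\emptyset$ decides all of $\dot b$. So for
$\sigma\in{}^{<\omega}2$ we can choose extensions $p_{\sigma0}$ and
$p_{\sigma1}$ of $p_\sigma$ which force different nodes of some level
$\alpha_\sigma$ into $\dot b$. Take $\alpha<\omega_2$ above all the
$\alpha_\sigma$. For $y\in{}^\omega2$, choose a lower bound of the
$p_{y\raj n}$ which decides the node of $\dot b$ on level $\alpha$.
This gives $2^\omega$ distinct nodes of $T_\alpha$, a contradiction.
\qed

\subsection{Aronszajn trees and approachability}

Assume (i), and let $T$ be an $\omega_2$-Aronszajn tree. Suppose
$T\in M\prec(H(\chi),\in)$ and $\delta=M\cap\omega_2\in S^2_1$. The
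levels of $T$ have size $\le\aleph_1$, so $T_\alpha\subseteq M$ for
all $\alpha<\delta$. The predecessors of any node of $T_\delta$
therefore witness that $T$ has local branches. By Lemma~\ref{silver}
and Proposition~\ref{code}, $\EFG(T^0,T^1)$ is non-determined.

Assume (ii). This means that $2^\omega>\omega_2$ and that there are a
stationary $S\subseteq S^2_1$ and a sequence
$\vec a=\la a_i:i<\omega_2\ra$ with the following property. Every
$\delta\in S$ has an unbounded subset $C_\delta$ of order type
$\omega_1$ whose proper initial segments all belong to
$\{a_i:i<\delta\}$. Let
\[P=\{C_\delta\cap(\gamma+1):\delta\in S,\ \gamma\in C_\delta\}.\]
Then $|P|=\aleph_2$. Condition (a) of Corollary~\ref{paths} is
witnessed by any $M$ containing $x$ and $\vec a$ with
$M\cap\omega_2\in S$. The members of $P$ are countable, so there is no
$P$-path to $\omega_2$ in $V$. As $|T(P)|<2^\omega$,
Lemma~\ref{silver} gives condition (b). \qed

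\subsection{The Proper Forcing Axiom}

Assume PFA. We use three known facts.
\begin{itemize}
\item $2^\omega=\omega_2$, by a theorem of Todor\v cevi\'c and
Veli\v ckovi\'c (see \cite{jech}).
\item If $P$ is proper and $x\in H(\chi)$, then there are
$M\prec(H(\chi),\in)$ of size $\aleph_1$ with
$\omega_1\cup\{x,P\}\subseteq M$, and a filter $g\subseteq P$ which
meets $D\cap M$ for every dense $D\in M$
\cite[proof of Theorem 2.53]{woodin}.
\item In ZFC there are increasing sequences
$\la\gamma^\alpha_n:n<\omega\ra$ cofinal in $\alpha$, for
$\alpha\in S^2_0$, such that every cub subset of $\omega_2$ includes
one of them \cite[Chapter III]{card}.
\end{itemize}

We use a variant of the usual forcing for destroying club guessing.
Let $P$ consist of the non-empty countable closed sets
$c\subseteq\omega_2$ such that, for every limit point $\alpha$ of $c$,
\[c\cap[\gamma^\alpha_n,\gamma^\alpha_{n+1})=\emptyset
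\mbox{ for infinitely many }n.\]
Then $|P|=\aleph_2$. We order $P$ by end-extension and verify the two
conditions of Corollary~\ref{paths}.

First, $P$ is proper. Let $N\prec(H(\chi),\in)$ be countable with
$P\in N$. Let $c_0\in P\cap N$ and $\alpha=\sup(N\cap\omega_2)$, and
let $D_k$, $k<\omega$, list the dense sets in $N$. Given $c_k\in N$,
choose $n$ with $\gamma^\alpha_n>\max c_k$ and
$\beta\in N\cap\omega_2$ above $\gamma^\alpha_{n+1}$. Extend
$c_k\cup\{\beta\}$ to some $c_{k+1}\in D_k\cap N$. Then
$\bigcup_kc_k\cup\{\alpha\}$ is an $(N,P)$-generic condition.

The union of a generic filter is unbounded in $\omega_2^V$, so by
properness it is uncountable. Hence for each $\xi<\omega_1$ the
conditions of order type $>\xi$ are dense. Given $x$, take $M$ and $g$
as above, and let $\delta=M\cap\omega_2$. Then $C=\bigcup(g\cap M)$ is
a $P$-path to $\delta$ of order type $\omega_1$, and
$C\cap(\gamma+1)\in M$ for all $\gamma\in C$. This proves (a).

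For (b), suppose $p\in\Col(\omega_1,\omega_2)$ forces that $\dot C$ is
a $P$-path to $\omega_2^V$. Take a continuous increasing chain
$\la M_i:i<\omega_2\ra$ of elementary submodels of $H(\chi)$ of size
$\aleph_1$, with $p,\dot C\in M_0$ and $i\subseteq M_i$. By club
guessing there is $\alpha\in S^2_0$ such that, writing
$\gamma_n=\gamma^\alpha_n$, we have
$M_{\gamma_n}\cap\omega_2=\gamma_n$ for all $n$. By elementarity we
can choose a descending sequence of conditions
$p_n\in M_{\gamma_{n+1}}$ below $p$ such that $p_n$ forces some
ordinal of $[\gamma_n,\gamma_{n+1})$ into $\dot C$. A lower bound of
the $p_n$ forces that $\dot C$ meets all these intervals. This
contradicts the definition of $P$, and the proof of
Theorem~\ref{second} is complete. \qed

\begin{remark}\label{open}
{\rm The consistency of $\Det$ with $2^\omega>\omega_2$ remains open.
By Theorem~\ref{second}, a model of this would have no
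$\omega_2$-Aronszajn trees, and no stationary subset of $S^2_1$ in
$I[\omega_2]$. The consistency of the second property is a difficult
theorem of Mitchell \cite{mit}. If $2^\omega\le\omega_2$, then a list
of all countable subsets of $\omega_2$ yields a stationary subset of
$S^2_1$ in $I[\omega_2]$, and ccc forcing preserves such a set. So
$\Det$ fails whenever the continuum is pushed above $\omega_2$ by ccc
forcing over a model of $2^\omega\le\omega_2$. In particular this
applies to the model of Theorem~\ref{con}.}
\end{remark}

\end{document}
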